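# A short proof of the Baranov–Fedorovskiy theorem on univalent rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_0$ be the exponent of growth, in the degree, of the boundary length for bounded univalent rational maps of the disc. Baranov and Fedorovskiy proved that $B_b(1)\le\gamma_0\le 1/2$, where $B_b$ is the integral means spectrum of bounded univalent functions. We give a short, self-contained proof. The upper bound is a dimension count followed by the Cauchy–Schwarz inequality. The lower bound comes from one explicit product. The same proof gives the later theorem of Belov, Borichev and Fedorovskiy that $\gamma_0=1/2$.

## 1. Introduction

Let $\mathbb D$ be the unit disc and $m$ the normalized Lebesgue measure on the unit circle $\mathbb T$. Let $\mathcal{RU}_n$ be the set of rational functions of degree at most $n$ that have no poles in $\overline{\mathbb D}$ and are univalent in $\mathbb D$. Put
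$$
\ell(R)=\int_{\mathbb T}|R'|\,dm,\qquad
L_n=\sup\{\ell(R):R\in\mathcal{RU}_n,\ \|R\|_\infty\le1\},\qquad
\gamma_0=\limsup_{n\to\infty}\frac{\log L_n}{\log n},
$$
where $\|\cdot\|_\infty$ is the supremum norm on $\mathbb D$. Also put
$$
B_b(1)=\sup_f\ \limsup_{r\to1-}\frac{\log\int_{\mathbb T}|f'(rz)|\,dm(z)}{|\log(1-r)|},
$$
the supremum being over all bounded univalent functions $f$ in $\mathbb D$.

**Theorem A** (Baranov–Fedorovskiy [1, Theorem 1.2]). $\ B_b(1)\le\gamma_0\le 1/2$.

### Known proofs

For the upper bound, [1] shows that $L_n\le6\pi\sqrt n$. The proof uses reproducing kernels of model spaces, Green's formula, and an estimate of Dyn'kin for Blaschke products that rests on Hardy's inequality. The order $\sqrt n$ also follows from Dyn'kin's reverse Hardy–Littlewood embedding [3], whose proof uses the corona construction.

For the lower bound, [1] gives two proofs. Both approximate a function that is nearly extremal for $B_b(1)$. The first uses a quantitative Runge scheme, the Koebe distortion theorems and Rouché's theorem. The second uses Kayumov's result [4] on the univalence of dilated Taylor polynomials, together with Landau's bound for partial sums.

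The best known result is due to Belov, Borichev and Fedorovskiy [2, Theorem 2]: $L_n\ge c\sqrt n$ for an absolute constant $c>0$, so that $\gamma_0=1/2$. They build a snake-like domain along a spiral, by adapting one of their constructions of Nevanlinna domains with large boundaries. They take the upper bound from [1].

### What is new

We give new proofs of both bounds, in the following form.

**Theorem B.** *For every $n\ge1$,*
$$
\frac{\sqrt n}{5000}\le L_n\le\sqrt n .
$$

Theorem A follows in a few lines (Section 4). The order of growth in Theorem B is that of [1, 2]. The contribution here is the proof, which also provides an example in closed form and lowers the constant $6\pi$ to $1$.

The proof uses Cauchy–Schwarz, Parseval's identity, a geometric series and the area formula. The last says that if $f=\sum a_kz^k$ is bounded and univalent in $\mathbb D$, then
$$
\sum_{k\ge1}k|a_k|^2=\frac1\pi\int_{\mathbb D}|f'|^2\,dx\,dy=\frac{\operatorname{Area}f(\mathbb D)}{\pi}\le\|f\|_\infty^2. \tag{1}
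$$
We need no model spaces, distortion theorems or approximation arguments, and no result from the references.

## 2. The upper bound

**Proposition 1.** *If $R=\sum a_kz^k$ is a rational function of degree at most $n$ with no poles in $\overline{\mathbb D}$, then*
$$
\ell(R)^2\le n\sum_{k\ge1}k|a_k|^2 .
$$

*Proof.* Write $R=P/Q$ in lowest terms, and consider the difference quotient
$$
K(z,w)=\frac{R(z)-R(w)}{z-w}=\frac{1}{Q(z)Q(w)}\cdot\frac{P(z)Q(w)-P(w)Q(z)}{z-w}.
$$
The last factor is a polynomial of degree less than $n$ in $w$. So for each $z\in\mathbb T$, the function $K(z,\cdot)$ lies in the $n$-dimensional space $\{p/Q:\deg p<n\}$. Choose a basis $e_1,\dots,e_n$ of this space that is orthonormal in $L^2(m)$, and expand
$$
K(z,w)=\sum_{j=1}^n c_j(z)e_j(w).
$$
Setting $w=z$ gives $R'=\sum c_je_j$. Applying Cauchy–Schwarz twice, we get
$$
\ell(R)^2\le\Big(\sum_{j=1}^n\|c_j\|_{L^2}\Big)^2\le n\sum_{j=1}^n\|c_j\|_{L^2}^2=n\iint_{\mathbb T^2}|K|^2\,dm\,dm .
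$$
Since $K(z,w)=\sum_{k\ge1}a_k(z^{k-1}+z^{k-2}w+\dots+w^{k-1})$, Parseval's identity shows that the double integral equals $\sum k|a_k|^2$. $\square$

Together with (1), this gives $L_n\le\sqrt n$. Proposition 1 is sharp: equality holds for $R(z)=z^n$.

## 3. The lower bound

Let $\mathbb H=\{\operatorname{Re}z>0\}$. Fix $n\ge1$ and define
$$
F(z)=\prod_{j=1}^n\frac{3^jz+e^{\alpha}}{3^jz+e^{-\alpha}},
\qquad\text{where}\quad \alpha=\frac{1+i\sqrt{n-1}}{4n}.
$$
The number $\alpha$ is chosen so that
$$
|\alpha|=\frac1{4\sqrt n}\le\frac14,\qquad \operatorname{Re}\alpha=\frac1{4n},\qquad \operatorname{Re}\frac1\alpha=4. \tag{2}
$$
In particular, $e^{t\alpha}\in\mathbb H$ for $-1\le t\le1$. So $F$ has no poles in $\overline{\mathbb H}$. Also $F(\infty)=1$.

**Proposition 2.** *The function $F$ is univalent in $\mathbb H$, satisfies $|F|\le e^{7/2}$ there, and*
$$
\int_{-\infty}^\infty|F'(iy)|\,dy\ge e^{-3}\sqrt n .
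$$

The idea is to write $F=e^{2\alpha G}$, where $G$ maps $\mathbb H$ injectively into a band of length about $n$ and bounded width. The exponential coils this band into a spiral whose turns do not meet.

*Proof.* Using principal logarithms, define for $\operatorname{Re}z\ge0$
$$
G(z)=\frac1{2\alpha}\sum_{j=1}^n\Big[\log(3^jz+e^{t\alpha})\Big]_{t=-1}^{t=1}
=\frac12\int_{-1}^1\ \sum_{j=1}^n\frac{1}{1+3^je^{-t\alpha}z}\,dt. \tag{3}
$$
Then $G$ is holomorphic near $\overline{\mathbb H}$ and $F=e^{2\alpha G}$. Moreover $G(0)=n$, and $G(z)\to0$ as $z\to\infty$ in $\overline{\mathbb H}$.

**Step 1: $G$ is univalent in $\mathbb H$.** Differentiating the first expression in (3) gives
$$
-\frac{\alpha}{\sinh\alpha}\,zG'(z)=\sum_{j=1}^n\frac1{3^jz+(3^jz)^{-1}+e^{\alpha}+e^{-\alpha}} .
$$
For $z\in\mathbb H$, all four terms in each denominator lie in $\mathbb H$, so the right side has positive real part. Thus the function $g(w)=-\frac{\alpha}{\sinh\alpha}G(e^w)$ has $\operatorname{Re}g'>0$ in the strip $|\operatorname{Im}w|<\pi/2$.

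Each difference quotient of $g$ is an average of $g'$ over a segment in the strip, and so is nonzero. Hence $g$ is injective. Since $e^w$ maps the strip onto $\mathbb H$, the function $G$ is injective in $\mathbb H$.

**Step 2: every value of $G$ on $\overline{\mathbb H}$ lies within distance $6$ of the segment $[0,n]$.** The sector $|\arg u|\le5\pi/6$ is at distance $1/2$ from $-1$. So for $u\ne0$ in this sector we have $|1+u|\ge1/2$ and $|1+1/u|\ge1/2$. Therefore
$$
\Big|\frac1{1+u}-1\Big|\le2|u|,\qquad \Big|\frac1{1+u}\Big|\le\frac2{|u|}.
$$
Fix $z\in\overline{\mathbb H}\setminus\{0\}$ and $t\in[-1,1]$. The points $u_j=3^je^{-t\alpha}z$ lie in the sector, because $|\arg u_j|\le\pi/2+1/4$. Let $k\in\{0,\dots,n\}$ be the number of indices $j$ with $|u_j|\le1$. Then
$$
\Big|\sum_{j=1}^n\frac1{1+u_j}-k\Big|
\le2\sum_{|u_j|\le1}|u_j|+2\sum_{|u_j|>1}\frac1{|u_j|}
\le4\Big(1+\frac13+\frac19+\cdots\Big)=6 .
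$$
So the integrand in (3) lies in the closed convex set $\{w:\operatorname{dist}(w,[0,n])\le6\}$. Its average $G(z)$ lies there too.

**Step 3: $F$ is univalent in $\mathbb H$.** If $F(z_1)=F(z_2)$, then $G(z_1)-G(z_2)=\pi i\nu/\alpha$ for some integer $\nu$. By (2), the imaginary part of this number is $4\pi\nu$. By Step 2, this imaginary part is at most $12<4\pi$ in absolute value. So $\nu=0$, and Step 1 gives $z_1=z_2$.

**Step 4: size and length.** By Step 2 we can write $G(z)=s+\eta$ with $0\le s\le n$ and $|\eta|\le6$. By (2), $0\le\operatorname{Re}(2\alpha s)\le1/2$ and $|2\alpha\eta|\le3$. Hence
$$
e^{-3}\le|F|\le e^{7/2}\qquad\text{on }\overline{\mathbb H}.
$$
Along each half of the imaginary axis, $G$ travels from $G(0)=n$ to $G(\infty)=0$. Since $F'=2\alpha FG'$, it follows that
$$
\int_{-\infty}^\infty|F'(iy)|\,dy\ge2|\alpha|e^{-3}\int_{-\infty}^\infty|G'(iy)|\,dy\ge2|\alpha|e^{-3}\cdot2n=e^{-3}\sqrt n .\qquad\square
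$$

## 4. Proofs of the theorems

*Proof of Theorem B.* The upper bound was proved in Section 2. For the lower bound, put
$$
R(\zeta)=e^{-7/2}\,F\Big(\frac{1+\zeta}{1-\zeta}\Big).
$$
This function has degree at most $n$ and no poles in $\overline{\mathbb D}$. By Proposition 2 it is univalent in $\mathbb D$, satisfies $\|R\|_\infty\le1$, and
$$
\ell(R)=\frac{e^{-7/2}}{2\pi}\int_{-\infty}^\infty|F'(iy)|\,dy\ge\frac{\sqrt n}{2\pi e^{13/2}}\ge\frac{\sqrt n}{5000}.\qquad\square
$$

*Proof of Theorem A.* Theorem B gives $\gamma_0=1/2$. It remains to recall the standard bound $B_b(1)\le1/2$. Let $f=\sum a_kz^k$ be bounded and univalent in $\mathbb D$. For $0<r<1$ we have $kr^{2k-2}\le1+r^2+\dots+r^{2k-2}\le1/(1-r)$. So Cauchy–Schwarz, Parseval's identity and (1) give
$$
\Big(\int_{\mathbb T}|f'(rz)|\,dm(z)\Big)^2\le\sum_{k\ge1}k^2|a_k|^2r^{2k-2}\le\frac{\|f\|_\infty^2}{1-r}.
$$
Hence $B_b(1)\le1/2=\gamma_0$. $\square$

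## 5. Sources of the ideas

Proposition 1 combines two classical facts, both reproved above. One is Kronecker's theorem that the Hankel matrix of a rational function has finite rank. The other is Douglas's formula expressing the Dirichlet integral through difference quotients. In operator terms, $\ell(R)$ is at most the trace norm of the matrix $(a_{i+j+1})_{i,j\ge0}$, and for rank at most $n$ the trace norm is at most $\sqrt n$ times the Hilbert–Schmidt norm. The use of Hankel operators to prove inequalities for rational functions goes back to Peller; see [7].

The choice of a spiral with on the order of $\sqrt n$ turns is due to Belov, Borichev and Fedorovskiy [2]. Products with zeros and poles in geometric progression are familiar from Newman's approximation of $|x|$ [5], and from Oustaloup's approximation of complex powers [6]. The injectivity argument in Step 1 is the Noshiro–Warschawski criterion. What shortens the proof here is that the logarithm of the product $F$ satisfies this criterion term by term, so there is no approximation error to control.

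## References

1. A. D. Baranov, K. Yu. Fedorovskiy, *On $L^1$-estimates of derivatives of univalent rational functions*, J. Anal. Math. **132** (2017); arXiv:1312.3312.
2. Yu. Belov, A. Borichev, K. Fedorovskiy, *Nevanlinna domains with large boundaries*, J. Funct. Anal. **277** (2019); arXiv:1808.07436.
3. E. M. Dyn'kin, *Rational functions in Bergman spaces*, in: Complex Analysis, Operators, and Related Topics, Oper. Theory Adv. Appl. **113**, Birkhäuser, 2000.
4. I. R. Kayumov, *On an inequality for the universal spectrum of integral means*, Math. Notes **84** (2008).
5. D. J. Newman, *Rational approximation to $|x|$*, Michigan Math. J. **11** (1964).
6. A. Oustaloup, F. Levron, B. Mathieu, F. M. Nanot, *Frequency-band complex noninteger differentiator: characterization and synthesis*, IEEE Trans. Circuits Syst. I **47** (2000).
7. V. V. Peller, *Hankel Operators and Their Applications*, Springer, 2003.
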